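\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\Gam{\Gamma}
\newcommand\gam{\gamma}
\newcommand\lam{\lambda}
\newcommand\sig{\sigma}
\newcommand\calA{\mathcal{A}}
\newcommand\calH{\mathcal{H}}
\newcommand\calP{\mathcal{P}}
\newcommand\reg{\mathfrak{r}}
\newcommand\tD{\widetilde{\Delta}}
\newcommand\RE{\operatorname{Re}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\vol{\operatorname{vol}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Ad{\operatorname{Ad}}

\begin{document}

\title{Ramanujan Type Theorem for Laplacians with Non-Unitary Twists}
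\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the smallest parabolic region containing the spectrum of the Laplacian on the universal cover of a closed hyperbolic manifold, twisted by an arbitrary complex representation $\rho$ of the fundamental group. It is determined by the lowest eigenvalue of the Laplacian on the closed manifold twisted by $\rho\otimes\bar\rho$. Further, we estimate this eigenvalue by the energy of $\rho$, and deduce that the spectrum is real if and only if the composition factors of $\rho$ are unitarizable.

As an application, we obtain a zero-free region for the new part of the twisted Selberg zeta function of a random cover of a closed surface. This extends the near optimal spectral gap theorem for random covers to non-unitary twists of every rank.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=\Gam\backslash\HH$ be a closed hyperbolic manifold of dimension $d+1\ge2$, and let $\rho:\Gam\to GL(V)$ be a finite dimensional complex representation. The Laplacian of $\HH$ induces an elliptic operator $\Delta_\rho$ on the flat bundle over $X$ with monodromy $\rho$, cf.\ \cite{Muller}. We denote by $\tD_\rho$ the lift of $\Delta_\rho$ to the universal cover, acting on sections which are square integrable for a Hermitian metric pulled back from $X$.

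If $\rho$ is unitary, the spectrum of $\tD_\rho$ is $[d^2/4,\infty)$. This half-line is the benchmark against which the spectra of large covers of $X$ are measured. For a general $\rho$ the operators are not self-adjoint. In this paper we find the region which replaces the half-line, and we show that random covers respect it.

\subsubsection*{The spectrum on the universal cover}
Fix a point $o\in\HH$, set $|\gam|=\dist(o,\gam o)$, and let $\delta=\delta(\rho)$ be the abscissa of convergence of the series
\begin{equation}\label{E:series}
  N(\sig)\ =\ \sum_{\gam\in\Gam}\|\rho(\gam)\|^2\,e^{-\sig|\gam|}.
\end{equation}
For $\sig\ge d/2$, consider the parabolic region
\[
  \calP_\sig\ =\ \big\{\,s(d-s):\ d/2\le\RE s\le\sig\,\big\}.
\]
Theorem~\ref{T:cover} states that $\Spec\tD_\rho$ lies in $\calP_{\delta/2}$ and contains the whole boundary of this region. No irreducibility, positivity or Anosov assumption is made on $\rho$.

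\subsubsection*{Comparison with the representation $\rho\otimes\bar\rho$}
The exponent $\delta$ can be computed on the closed manifold. We show in Theorem~\ref{T:square} that $\delta(d-\delta)$ is the eigenvalue of $\Delta_{\rho\otimes\bar\rho}$ with the smallest real part. For irreducible $\rho$ we also show that
\begin{equation}\label{E:introenergy}
  \delta(\delta-d)\ \ge\ \frac{E(\rho)}{\dim V\cdot\vol X},
\end{equation}
where $E(\rho)$ is the least energy of a Hermitian metric on the flat bundle. It follows that the ``Riemann hypothesis'' on the universal cover, i.e., the reality of $\Spec\tD_\rho$, holds only when all composition factors of $\rho$ are unitarizable, cf.\ Corollary~\ref{C:real}.

\subsubsection*{Sketch of the proof}
We expand the resolvent as a series over $\Gam$ with operator coefficients, which depend holomorphically on the spectral parameter. In the regular representation this series converges as soon as its coefficients are square summable with a polynomial weight. This happens for $\RE s>\delta/2$. The series \eqref{E:series} diverges at $\delta$, and this forces the resolvent to blow up along the entire line $\RE s=\delta/2$. The same divergence produces a matrix valued Patterson measure, and hence a positive eigensection $H$ of $\Delta_{\rho\otimes\bar\rho}$. Integrating $\Delta\log\det H$ over $X$ gives \eqref{E:introenergy}.

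\subsubsection*{Application: zeros of twisted Selberg zeta functions of random covers}
Suppose that $X$ is an oriented surface and that $X_n\to X$ is a random cover of degree $n$. We prove that, with probability tending to one, the Selberg zeta functions of $X_n$ and $X$ twisted by $\rho$ have the same zeros in any given compact subset of the half-plane $\RE s>\delta(\rho)/2$, cf.\ Corollary~\ref{C:random}. The statement is locally uniform in $\rho$.

The line $\RE s=\delta/2$ is optimal in two senses. For every $\rho$, the resolvent on the new part of the cover blows up at each point of this line. For some non-unitary $\rho$, each point of the line is a limit of new zeros, cf.\ Remark~\ref{R:sharp}. We do not prove the second property for every $\rho$. Our results also leave open the location of the zeros of large imaginary part on a fixed closed surface.

\subsubsection*{Related works}
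The spectral theory of $\Delta_\rho$ was developed by M\"uller \cite{Muller}. Naud and Spilioti \cite{NaudSpilioti} enclosed the spectrum on a closed surface in a parabola defined by a critical exponent of $\rho$, and analyzed the Teichm\"uller representation. For characters, the high frequency eigenvalues were studied by Anantharaman \cite{Anantharaman}.

The passage from strong convergence of representations to spectral gaps of covers is due to Hide and Magee \cite{HideMagee} in the untwisted case. The strong convergence which we use for closed surfaces is a theorem of Magee, Puder and van Handel \cite{MPvH}. Calder\'on, Magee and Naud \cite{CMN} applied this method to resonances of Schottky surfaces. The work closest to our Section~\ref{S:covers} is that of Moy \cite{Moy}, on Pollicott--Ruelle resonances of random covers of Anosov surfaces. That work concerns scalar operators, and we claim no novelty for the method of that section.

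The principle that a spectral radius on a tree is the square root of a spectral radius for squared weights appears in the work of Angel, Friedman and Hoory \cite{AFH} and, for matrix weights, of Bordenave and Collins \cite{BordenaveCollins}. The construction of $H$ is a matrix version of that of Patterson \cite{Patterson} and Sullivan \cite{Sullivan}.

\section{The Twisted Laplacian}\label{S:Laplacian}

In this section we write the resolvent of the twisted Laplacian as a series over $\Gam$. We allow an additional unitary twist, which may be infinite dimensional. This lets us treat $X$, its finite covers, and its universal cover at the same time.

\subsection{The flat bundle}
The group $\Gam$ is discrete, torsion free and cocompact. Let $F$ be its Dirichlet domain centered at $o$, and fix $D\ge1$ such that $F$ lies in the ball of radius $D$ about $o$. We fix a Hermitian inner product on $V$.

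The function $|\gam|$ is comparable with the word length. Hence $\|\rho(\gam)\|\le Ce^{C|\gam|}$, locally uniformly in $\rho\in\Hom(\Gam,GL(V))$. Recall also that the number of $\gam$ with $|\gam|\le R$ is comparable with $e^{dR}$.

Let $\pi$ be a unitary representation of $\Gam$ on a separable Hilbert space $\calH$. Consider the locally square integrable functions $f:\HH\to V\otimes\calH$ such that
\[
  f(\gam x)\ =\ \big(\rho(\gam)\otimes\pi(\gam)\big)\,f(x).
\]
Restriction to $F$ identifies the space of these functions with $L^2(F,V)\otimes\calH$. We denote by $\Delta_{\rho\otimes\pi}$ the non-negative Laplacian $\Delta$ of $\HH$, acting componentwise on those $f$ which are locally of Sobolev class $H^2$.

Let $\reg$ be the left regular representation on $\ell^2(\Gam)$, with the standard basis $\{e_\gam\}$. Taking the $e_1$-component of $f$ identifies $\Delta_{\rho\otimes\reg}$ with $\tD_\rho$.

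\subsection{The Green function}
Throughout the paper
\[
  \lam(s)\ =\ s(d-s),\qquad \RE s\ge d/2.
\]
For $\RE s>d/2$, the operator $(\Delta-\lam(s))^{-1}$ on $L^2(\HH)$ has the kernel $g_s(\dist(x,y))$. The function $g_s$ is given by a hypergeometric formula, cf.\ \cite{GuillopeZworski}, from which we need the following facts. It is holomorphic in $s$ in a neighborhood of the half-plane $\RE s\ge d/2$. Uniformly on compact subsets of this half-plane, $|g_s(r)|\le Cr^{-d}$ for $r\le1$, and
\begin{equation}\label{E:green}
  g_s(r)\ =\ c(s)\,e^{-sr}\big(1+O(e^{-r})\big),\qquad r\ge1,
\end{equation}
where $c(s)$ is holomorphic and does not vanish.

Let $a_\gam(s)$ be the integral operator on $L^2(F,V)$ with the kernel
\[
  g_s\big(\dist(x,\gam y)\big)\,\rho(\gam),\qquad x,y\in F.
\]
The singularity of this kernel is integrable. Thus $a_\gam(s)$ is compact and holomorphic in $s$, and the Schur test gives, locally uniformly in $s$,
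\begin{equation}\label{E:agam}
  \|a_\gam(s)\|\ \le\ C\,\|\rho(\gam)\|\,e^{-|\gam|\RE s}.
\end{equation}
Consider the series
\begin{equation}\label{E:R}
  R_\pi(s)\ =\ \sum_{\gam\in\Gam}a_\gam(s)\otimes\pi(\gam).
\end{equation}

\begin{Lem}\label{L:absolute}
Suppose that $\RE s>d/2$ and that $\sum_\gam\|\rho(\gam)\|e^{-|\gam|\RE s}<\infty$. Then, for every $\pi$, the operator $\Delta_{\rho\otimes\pi}-\lam(s)$ is invertible and its inverse is $R_\pi(s)$.
\end{Lem}
\begin{proof}
By \eqref{E:agam}, the series \eqref{E:R} converges absolutely. Given $f$, set
\[
  u(x)\ =\ \int_\HH g_s\big(\dist(x,y)\big)f(y)\,dy.
\]
Splitting $\HH$ into the translates of $F$, we see that this integral converges absolutely in $L^2_{\rm loc}$ and that $u=R_\pi(s)f$. The function $u$ is equivariant and solves $(\Delta-\lam(s))u=f$ in the sense of distributions. By elliptic regularity it is locally in $H^2$. So $R_\pi(s)$ is a right inverse.

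The representation $\rho'(\gam)=\rho(\gam^{-1})^*$ satisfies the same hypothesis at $\bar s$, since $|\gam^{-1}|=|\gam|$. Hence $\Delta_{\rho'\otimes\pi}-\overline{\lam(s)}$ is surjective. The inner product of a function equivariant for $\rho\otimes\pi$ and a function equivariant for $\rho'\otimes\pi$ descends to $X$. Green's formula on $X$ now shows that $\Delta_{\rho\otimes\pi}-\lam(s)$ is injective.
\end{proof}

\subsection{Reduction to a bounded operator}\label{SS:bounded}
Fix a real $s_0$ so large that Lemma~\ref{L:absolute} applies. One $s_0$ serves for all $\rho$ in a compact set. Put $\lam_0=\lam(s_0)$ and
\begin{equation}\label{E:B}
  B_\pi(\lam)\ =\ 1-(\lam-\lam_0)\,R_\pi(s_0).
\end{equation}
Then $B_\pi(\lam)=(\Delta_{\rho\otimes\pi}-\lam)R_\pi(s_0)$. Hence $\lam\notin\Spec\Delta_{\rho\otimes\pi}$ if and only if $B_\pi(\lam)$ is invertible. In this case
\begin{equation}\label{E:Binverse}
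 \begin{aligned}
  (\Delta_{\rho\otimes\pi}-\lam)^{-1}\ &=\ R_\pi(s_0)\,B_\pi(\lam)^{-1},\\
  B_\pi(\lam)^{-1}\ &=\ 1+(\lam-\lam_0)(\Delta_{\rho\otimes\pi}-\lam)^{-1}.
 \end{aligned}
\end{equation}

\section{The Spectrum on the Universal Cover}\label{S:cover}

The main result of this section is the following

\begin{Thm}\label{T:cover}
For every finite dimensional representation $\rho$ of $\Gam$, the exponent $\delta=\delta(\rho)$ satisfies $d\le\delta<\infty$, and
\begin{equation}\label{E:cover}
  \big\{\,\lam(s):\ \RE s=\delta/2\,\big\}\ \subset\ \Spec\tD_\rho\ \subset\ \calP_{\delta/2}.
\end{equation}
\end{Thm}

We first study the series \eqref{E:series}, and then prove the two inclusions separately.

\begin{Lem}\label{L:divergence}
We have $d\le\delta<\infty$, and $N(\sig)\to\infty$ as $\sig\downarrow\delta$.
\end{Lem}
\begin{proof}
The exponential bound on $\|\rho(\gam)\|$ gives $\delta<\infty$. Since $\|\rho(\gam)\|\,\|\rho(\gam^{-1})\|\ge1$, we have $\|\rho(\gam)\|^2+\|\rho(\gam^{-1})\|^2\ge2$. Thus $N(\sig)\ge\sum_\gam e^{-\sig|\gam|}$ and $\delta\ge d$.

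For an integer $p\ge1$, let $A(p)$ be the sum of $\|\rho(\gam)\|^2$ over all $\gam$ with $\big||\gam|-p\big|\le D$. Every point of $\HH$ is within $D$ of the orbit of $o$, so $A(p)>0$. For $\sig$ in a bounded interval, $N(\sig)$ is comparable with $\sum_pA(p)e^{-\sig p}$.

Suppose that $\big||\gam|-p-q\big|\le D$. On a ray from $o$ through $\gam o$, take the point at distance $p$ from $o$, and choose $\gam_1o$ within $D$ of it. Then
\[
  \big||\gam_1|-p\big|\le D,\qquad \big|\dist(\gam_1o,\gam o)-q\big|\le2D.
\]
On a ray from $\gam_1o$ through $\gam o$, take the point at distance $q$ from $\gam_1o$, and choose $\gam_1\gam_2o$ within $D$ of it. Then $\big||\gam_2|-q\big|\le D$, and $\gam=\gam_1\gam_2\beta$ with $|\beta|\le3D$. Therefore
\[
  A(p+q)\ \le\ C\,A(p)\,A(q),\qquad C=\sum_{|\beta|\le3D}\|\rho(\beta)\|^2.
\]
By Fekete's lemma, $p^{-1}\log(CA(p))$ converges to its infimum. The limit is the abscissa of convergence $\delta$. Hence $A(p)\ge C^{-1}e^{\delta p}$, and the series diverges at $\sig=\delta$. The lemma follows by monotone convergence.
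\end{proof}

\subsection{Continuation of the resolvent}\label{SS:continuation}
The group $\Gam$ has the property of rapid decay \cite{Jolissaint,delaHarpe}. This means that there are constants $C$ and $k$ such that, for all finitely supported families $c_\gam\in\CC$,
\[
  \Big\|\sum_\gam c_\gam\,\reg(\gam)\Big\|\ \le\ C\Big(\sum_\gam|c_\gam|^2(1+|\gam|)^{2k}\Big)^{1/2}.
\]
Let $b_\gam$ be a finitely supported family of operators on a Hilbert space $\mathcal E$, and let $\xi\in\ell^2(\Gam,\mathcal E)$. The value of $\big(\sum b_\gam\otimes\reg(\gam)\big)\xi$ at $\beta\in\Gam$ has norm at most $\sum_\gam\|b_\gam\|\,\|\xi(\gam^{-1}\beta)\|$. Hence
\begin{equation}\label{E:RD}
  \Big\|\sum_\gam b_\gam\otimes\reg(\gam)\Big\|\ \le\ C\Big(\sum_\gam\|b_\gam\|^2(1+|\gam|)^{2k}\Big)^{1/2}.
\end{equation}
By \eqref{E:agam} and \eqref{E:RD}, the series $R_\reg(s)$ converges in norm, locally uniformly in the half-plane $\RE s>\delta/2$. It is therefore holomorphic there.

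When $\RE s$ is large, Lemma~\ref{L:absolute} and \eqref{E:Binverse} show that the operator
\[
  Q(s)\ =\ 1+(\lam(s)-\lam_0)\,R_\reg(s)
\]
satisfies
\[
  Q(s)B_\reg(\lam(s))\ =\ B_\reg(\lam(s))Q(s)\ =\ 1,\qquad R_\reg(s_0)Q(s)\ =\ R_\reg(s).
\]
All terms in these identities are holomorphic for $\RE s>\delta/2$, so the identities hold in the whole half-plane. By Subsection~\ref{SS:bounded} we obtain
\begin{equation}\label{E:continuation}
  (\tD_\rho-\lam(s))^{-1}\ =\ R_\reg(s),\qquad \RE s>\delta/2.
\end{equation}
Every point outside $\calP_{\delta/2}$ has the form $\lam(s)$ with $\RE s>\delta/2$. This proves the second inclusion in \eqref{E:cover}.

\subsection{The boundary of the region}
Fix $s_1$ with $\RE s_1=\delta/2$. Let $\varphi\ge0$ be a bounded function of integral one, supported in a ball of radius $\varepsilon$ about $o$ which is contained in $F$. On its support $|\dist(x,y)-\dist(x,o)|\le\varepsilon$. By \eqref{E:green}, if $\varepsilon$ is small enough, there are $c,L>0$ such that
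\begin{equation}\label{E:lower}
  \Big|\int g_s\big(\dist(x,y)\big)\varphi(y)\,dy\Big|\ \ge\ c\,e^{-\dist(x,o)\RE s}
\end{equation}
for all $s$ near $s_1$ and all $x$ with $\dist(x,o)\ge L$.

Let $v\in V$ and $\RE s>\delta/2$. Then
\[
  R_\reg(s)(\varphi v\otimes e_1)\ =\ \sum_\gam a_\gam(s)(\varphi v)\otimes e_\gam,
\]
and the summands are orthogonal. For $x\in F$, the value of $a_\gam(s)(\varphi v)$ at $x$ is $\rho(\gam)v$ multiplied by the integral in \eqref{E:lower}, taken at the point $\gam^{-1}x$. The distance from this point to $o$ differs from $|\gam|$ by at most $D$. Summing over an orthonormal basis of $V$, we obtain for $s$ near $s_1$
\[
  \|R_\reg(s)\|^2\ \ge\ c'\sum_{|\gam|\ge L+D}\|\rho(\gam)\|^2e^{-2|\gam|\RE s},\qquad c'>0.
\]
By Lemma~\ref{L:divergence}, the right hand side tends to infinity as $s\to s_1$. In view of \eqref{E:continuation}, the resolvent of $\tD_\rho$ is unbounded near $\lam(s_1)$. Hence $\lam(s_1)\in\Spec\tD_\rho$. This completes the proof of Theorem~\ref{T:cover}.\hfill$\square$

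\section{Comparison with the Representation $\rho\otimes\bar\rho$}\label{S:square}

In this section we express $\delta$ through the spectrum of an operator on the closed manifold $X$. As a corollary, we find all $\rho$ for which the spectrum on the universal cover is real.

\subsection{The energy of a representation}
We realize $\rho\otimes\bar\rho$ on $\operatorname{End}V$ by the formula $\gam\cdot H=\rho(\gam)H\rho(\gam)^*$. For the Hilbert--Schmidt inner product, the norm of this operator is $\|\rho(\gam)\|^2$.

Let $H$ be a smooth function on $\HH$ whose values are positive definite Hermitian matrices, and suppose that
\begin{equation}\label{E:equivariant}
  H(\gam x)\ =\ \rho(\gam)H(x)\rho(\gam)^*.
\end{equation}
Equivalently, $H^{-1}$ is a Hermitian metric on the flat bundle. For a local orthonormal frame $\partial_i$, set
\[
  e(H)\ =\ \sum_i\Tr\big((H^{-1}\partial_iH)^2\big).
\]
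Each matrix $H^{-1}\partial_iH$ is conjugate to the Hermitian matrix $H^{-1/2}(\partial_iH)H^{-1/2}$. Thus $e(H)\ge0$, with equality only where $dH=0$. The function $e(H)$ descends to $X$. The \emph{energy} of $\rho$ is
\[
  E(\rho)\ =\ \inf_H\int_Xe(H).
\]

\begin{Thm}\label{T:square}
Let $\delta=\delta(\rho)$.

a.\ The number $\delta(d-\delta)$ is an eigenvalue of $\Delta_{\rho\otimes\bar\rho}$, and every other eigenvalue has a larger real part.

b.\ If $\rho_1,\dots,\rho_m$ are the composition factors of $\rho$, then $\delta=\max_i\delta(\rho_i)$.

c.\ If $\rho$ is irreducible, there is a positive definite $H$ satisfying \eqref{E:equivariant} such that
\begin{equation}\label{E:energy}
  \delta(\delta-d)\cdot\dim V\cdot\vol X\ =\ \int_Xe(H)\ \ge\ E(\rho).
\end{equation}
\end{Thm}

Together with Theorem~\ref{T:cover}, this gives

\begin{Cor}\label{C:real}
The spectrum of $\tD_\rho$ is real if and only if every composition factor of $\rho$ is unitarizable. In this case it equals $[d^2/4,\infty)$.
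\end{Cor}
\begin{proof}
By Theorem~\ref{T:cover}, the spectrum is real exactly when $\delta=d$, and it is then $[d^2/4,\infty)$. By part~b, we may assume that $\rho$ is irreducible. If $\rho$ is unitarizable, then $\|\rho(\gam)\|$ is bounded and $\delta=d$. Conversely, if $\delta=d$, then \eqref{E:energy} shows that $H$ is constant. By \eqref{E:equivariant}, the inner product defined by $H^{-1}$ is invariant under $\rho$.
\end{proof}

\subsection{A positive eigensection}\label{SS:Patterson}
For $\sig>\delta$, set
\[
  M_\sig\ =\ \sum_\gam e^{-\sig|\gam|}\,\Tr\big(\rho(\gam)\rho(\gam)^*\big),
\]
\[
  H_\sig(x)\ =\ M_\sig^{-1}\sum_\gam e^{-\sig\dist(x,\gam o)}\,\rho(\gam)\rho(\gam)^*.
\]
The function $H_\sig$ satisfies \eqref{E:equivariant}. Let $\mu_\sig$ be the measure on the compactification $\HH\cup\partial\HH$ which gives the point $\gam o$ the mass $M_\sig^{-1}e^{-\sig|\gam|}\rho(\gam)\rho(\gam)^*$. Its values are non-negative Hermitian matrices, and $\Tr\mu_\sig$ is a probability measure. We have
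\[
  H_\sig(x)\ =\ \int e^{-\sig b(x,y)}\,d\mu_\sig(y),\qquad b(x,y)=\dist(x,y)-\dist(o,y).
\]
For fixed $x$, the function $b(x,\cdot)$ extends continuously to the compactification. Its boundary values are the Busemann functions.

Choose a sequence $\sig\downarrow\delta$ along which $\mu_\sig$ converges weakly to a measure $\mu$. By Lemma~\ref{L:divergence}, $M_\sig\to\infty$, so $\mu$ is supported on $\partial\HH$. Along this sequence $H_\sig$ converges pointwise to
\begin{equation}\label{E:H}
  H(x)\ =\ \int_{\partial\HH}e^{-\delta\,b(x,\xi)}\,d\mu(\xi).
\end{equation}
The function $H$ is smooth and non-negative, it satisfies \eqref{E:equivariant}, and $\Tr H(o)=1$. In the upper half-space model with $\xi$ at infinity, $e^{-\delta b(\cdot,\xi)}$ is a multiple of the $\delta$-th power of the height. Hence
\begin{equation}\label{E:eigen}
  \Delta H\ =\ \delta(d-\delta)\,H.
\end{equation}

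\subsection{Proof of Theorem~\ref{T:square}}
Equation \eqref{E:eigen} shows that $\delta(d-\delta)$ is an eigenvalue of $\Delta_{\rho\otimes\bar\rho}$. Lemma~\ref{L:absolute} applies to $\rho\otimes\bar\rho$ whenever $\RE s>\delta$. Thus every eigenvalue has the form $\lam(\sig+ir)$ with $d/2\le\sig\le\delta$. Its real part is $\sig(d-\sig)+r^2$, and this exceeds $\delta(d-\delta)$ unless $\sig=\delta$ and $r=0$. Part~a is proved.

With the inner products induced on subquotients, $\|\rho_i(\gam)\|\le\|\rho(\gam)\|$. Hence $\delta\ge\max\delta(\rho_i)$. The representation $\rho\otimes\bar\rho$ has an invariant filtration with quotients $\rho_i\otimes\bar\rho_j$. Take the smallest term of the filtration which contains all values of $H$, and project to the corresponding quotient. We see that $\lam(\delta)$ is an eigenvalue of $\Delta_{\rho_i\otimes\bar\rho_j}$ for some $i$ and $j$. If $\delta$ were larger than both $\delta(\rho_i)$ and $\delta(\rho_j)$, the Cauchy--Schwarz inequality would give
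\[
  \sum_\gam\|\rho_i(\gam)\|\,\|\rho_j(\gam)\|\,e^{-\delta|\gam|}\ <\ \infty,
\]
which contradicts Lemma~\ref{L:absolute}. Part~b is proved.

Suppose now that $\rho$ is irreducible. By \eqref{E:H}, a vector $v$ lies in the kernel of $H(x)$ if and only if the non-negative measure $\langle\mu v,v\rangle$ is zero. So this kernel does not depend on $x$. By \eqref{E:equivariant}, it is invariant under all $\rho(\gam)^*$. It is a proper subspace, and hence it is zero. Thus $H$ is positive definite.

Differentiating twice in normal coordinates and using \eqref{E:eigen}, we get
\[
  \Delta\log\det H\ =\ \Tr(H^{-1}\Delta H)+e(H)\ =\ \delta(d-\delta)\dim V+e(H).
\]
Under $\gam$, the function $\log\det H$ changes by the constant $2\log|\det\rho(\gam)|$. Its differential therefore descends to $X$, and the left hand side has integral zero over $X$. This gives \eqref{E:energy}.\hfill$\square$

\section{Application to Random Covers}\label{S:covers}

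We now transfer Theorem~\ref{T:cover} from the universal cover to finite dimensional twists, and then to Selberg zeta functions.

\subsection{Strong convergence}
A sequence $\pi_n$ of finite dimensional unitary representations of $\Gam$ is said to \emph{converge strongly} if
\begin{equation}\label{E:strong}
  \|\pi_n(a)\|\ \longrightarrow\ \|\reg(a)\|\qquad\text{for every }a\in\CC[\Gam].
\end{equation}
Such sequences exist for closed oriented surfaces, cf.\ Subsection~\ref{SS:zeta}, and for closed hyperbolic 3-manifolds \cite{MageeThomas}.

\begin{Thm}\label{T:strong}
Suppose that $\pi_n$ converges strongly.

a.\ Let $\mathcal C$ be a compact subset of $\Hom(\Gam,GL(V))\times\CC$ on which $\RE s>\delta(\rho)/2$. Then, for all large $n$ and all $(\rho,s)\in\mathcal C$, the operator $\Delta_{\rho\otimes\pi_n}-\lam(s)$ is invertible, and the norm of its inverse is bounded independently of $n$, $\rho$ and $s$.

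b.\ If $\RE s=\delta(\rho)/2$, then
\[
  \big\|(\Delta_{\rho\otimes\pi_n}-\lam(s))^{-1}\big\|\ \longrightarrow\ \infty,
\]
where the norm is taken to be infinite if the inverse does not exist.
\end{Thm}
\begin{proof}
Let $\calA$ be the Banach $*$-algebra of formal sums $b=c+\sum_\gam b_\gam\gam$, where $c\in\CC$, the $b_\gam$ are compact operators on $L^2(F,V)$, and
\[
  \|b\|_1\ =\ |c|+\sum_\gam\|b_\gam\|\ <\ \infty.
\]
Set $\pi(b)=c+\sum b_\gam\otimes\pi(\gam)$. We claim that
\begin{equation}\label{E:normconv}
  \|\pi_n(b)\|\ \longrightarrow\ \|\reg(b)\|,\qquad b\in\calA.
\end{equation}
Indeed, by \eqref{E:strong}, every subsequence of $\pi_n$ defines an injective $*$-homomorphism from $C^*_r(\Gam)$ to the quotient of the product of the corresponding matrix algebras by the null sequences. An injective $*$-homomorphism of $C^*$-algebras is completely isometric. Hence \eqref{E:strong} holds for elements of $\CC[\Gam]$ with matrix coefficients. This gives \eqref{E:normconv} when there are finitely many non-zero $b_\gam$, all of finite rank. Such $b$ are dense in $\calA$, and $\|\pi(b)\|\le\|b\|_1$ for every $\pi$. The claim follows.

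For a bounded operator $T$, set $m(T)=\|T^{-1}\|^{-1}$ if $T$ is invertible, and $m(T)=0$ otherwise. The function $m$ is 1-Lipschitz. For every $K\ge\|T\|^2$,
\[
  m(T)^2\ =\ K-\max\big\{\|K-T^*T\|,\ \|K-TT^*\|\big\}.
\]
By \eqref{E:normconv} we obtain $m(\pi_n(b))\to m(\reg(b))$. The Lipschitz bound makes this convergence uniform on compact subsets of $\calA$.

Choose $s_0$ as in Subsection~\ref{SS:bounded}, the same for all representations under consideration. The element
\[
  b(\rho,s)\ =\ 1-(\lam(s)-\lam_0)\sum_\gam a_\gam(s_0)\,\gam\ \in\ \calA
\]
depends continuously on $(\rho,s)$, and $\pi(b(\rho,s))=B_\pi(\lam(s))$.

By Theorem~\ref{T:cover}, the continuous function $m(\reg(b(\rho,s)))$ is positive on $\mathcal C$. So $m(B_{\pi_n}(\lam(s)))$ is bounded below on $\mathcal C$ for all large $n$. The first formula in \eqref{E:Binverse} gives part~a.

If $\RE s=\delta(\rho)/2$, then Theorem~\ref{T:cover} gives $m(\reg(b(\rho,s)))=0$. Hence $m(B_{\pi_n}(\lam(s)))\to0$, and the second formula in \eqref{E:Binverse} gives part~b.
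\end{proof}

\subsection{The twisted Selberg zeta function}\label{SS:zeta}
From now on $X$ is a closed oriented surface, so that $d=1$. For large $\RE s$, set
\[
  Z_X(s,\rho)\ =\ \prod_{[\gam]}\prod_{k\ge0}\det\big(1-\rho(\gam)\,e^{-(s+k)\ell(\gam)}\big),
\]
where $[\gam]$ runs over the primitive non-trivial conjugacy classes of $\Gam$ and $\ell(\gam)$ is the translation length. This function extends to an entire function. Its zeros in the half-plane $\RE s>0$ are exactly the points $s$ for which $s(1-s)$ is an eigenvalue of $\Delta_\rho$, cf.\ \cite{Muller,FrahmSpilioti}. In particular, Theorem~\ref{T:square}.a says that $\delta(\rho)$ is the largest real zero of $Z_X(s,\rho\otimes\bar\rho)$.

Choose a homomorphism from $\Gam$ to the symmetric group $S_n$ uniformly at random, and let $X_n\to X$ be the corresponding cover. Let $\pi_n$ be the permutation representation restricted to the vectors with zero sum. Comparing the Euler products gives
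\begin{equation}\label{E:factor}
  Z_{X_n}(s,\rho)\ =\ Z_X(s,\rho)\cdot Z_X(s,\rho\otimes\pi_n).
\end{equation}
We call the zeros of the last factor \emph{new}. The theorem of Magee, Puder and van Handel \cite{MPvH} states that, for each $a\in\CC[\Gam]$, the convergence \eqref{E:strong} holds in probability.

\begin{Cor}\label{C:random}
Let $\mathcal C$ be a compact subset of $\Hom(\Gam,GL(V))\times\CC$ on which $\RE s>\delta(\rho)/2$. With probability tending to one as $n\to\infty$, the function
\[
  (\rho,s)\ \mapsto\ Z_{X_n}(s,\rho)\big/Z_X(s,\rho)
\]
has no zeros on $\mathcal C$.
\end{Cor}
\begin{proof}
Realize all $\pi_n$ on one probability space. By a diagonal argument, every subsequence contains a further subsequence along which \eqref{E:strong} holds almost surely for all $a$ with coefficients in $\mathbb Q(i)$, and hence for all $a$. Along it, Theorem~\ref{T:strong}.a and \eqref{E:factor} show that almost surely there are no zeros on $\mathcal C$ for large $n$. So the probability of failure tends to zero along this subsequence, and therefore along the whole sequence.
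\end{proof}

\begin{Rem}\label{R:sharp}
The half-plane in Corollary~\ref{C:random} cannot be enlarged in general. Let $\Ad$ be the adjoint representation of $\Gam\subset PSL_2(\RR)$. Then $\|\Ad(\gam)\|$ is comparable with $e^{|\gam|}$, so $\delta(\Ad)=3$. The eigenvalues of $\Ad(\gam)$ are $e^{\ell(\gam)}$, $1$ and $e^{-\ell(\gam)}$. As in the factorization used in \cite{NaudSpilioti}, we get
\[
  Z_X(s,\Ad\otimes\pi_n)\ =\ Z_X(s-1,\pi_n)\,Z_X(s,\pi_n)\,Z_X(s+1,\pi_n).
\]
The operator $\Delta_{\pi_n}$ is self-adjoint. Thus Theorem~\ref{T:strong}.b, applied to the trivial representation, shows that every point of the line $\RE s=1/2$ is a limit in probability of zeros of $Z_X(s,\pi_n)$. Consequently, every point of the line $\RE s=3/2=\delta(\Ad)/2$ is a limit in probability of new zeros of $Z_{X_n}(s,\Ad)$.
\end{Rem}

\end{document}
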